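\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{para}{}[section]

\newcommand{\too}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\HM}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Lt}{\otimes^{\mathrm L}}
\newcommand{\Az}{\mathrm{A}_{0}}
\newcommand{\Chow}{\mathfrak{Chow}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mend}{end}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Zero dimensional motives of surfaces]
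{Zero dimensional Chow motives and torsion orders of surfaces over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the smooth projective surfaces over an arbitrary field whose integral Chow motive is zero dimensional. This removes both hypotheses, geometric rationality of the surface and perfectness of the field, from a theorem of Gille and Colliot-Th\'el\`ene. The criterion comes from an exact formula for the least multiple of the identity which factors through a zero dimensional motive, and its cycle theoretic part extends to all dimensions. We show further that the motive of a geometrically rational surface is zero dimensional if and only if the surface becomes rational over extensions of coprime degrees, and we answer a question of Gille by giving such surfaces over~$\Q$ without rational point.
\end{abstract}

\maketitle

\section{Introduction}

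\noindent
Let $k$ be a field, $k_s$ a separable closure, and $G_k=\Gal(k_s/k)$. By a \emph{surface} we mean a smooth projective geometrically connected $k$-scheme $S$ of dimension~$2$, and we write $S_s=k_s\times_kS$. A \emph{permutation module} is a free $\Z$-module of finite rank on which $G_k$ acts continuously by permuting a basis. Its direct summands are called \emph{invertible}. An object of the category $\Chow(k)$ of effective integral Chow motives is \emph{$0$-dimensional} if it is a summand of a finite sum of motives $(\Spec E)(i)$ with $E/k$ finite and separable.

Suppose that $k$ is perfect and $S$ is geometrically rational. Gille~\cite{Gi} proved that the motive of $S$ is $0$-dimensional exactly when $\Pic S_s$ is invertible and $S$ has a $0$-cycle of degree~$1$. By a theorem of Colliot-Th\'el\`ene in the appendix of~\cite{Gi}, it is also equivalent to ask that $S$ be \emph{universally $\CH_0$-trivial}, that is, that $\deg:\CH_0(S_F)\to\Z$ be bijective for all fields $F\supseteq k$. We remove both assumptions. Write $\Az$ for the kernel of the degree map.

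\medbreak
\noindent{\bf Theorem A.}
{\it For a surface $S$ over an arbitrary field $k$ the following are equivalent:
\begin{itemize}
\item[(i)] $S$ has a $0$-dimensional motive in $\Chow(k)$.
\item[(ii)] $S$ is universally $\CH_0$-trivial.
\item[(iii)] $\Pic S_s$ is an invertible $G_k$-module, $S$ has a $0$-cycle of degree~$1$,
$\HM^2(S,\cO_S)=0$, and $\Az(S_{\overline{k(S)}})=0$.
\end{itemize}}
\medbreak

The last two conditions in (iii) are geometric, and they hold for geometrically rational surfaces. In characteristic~$0$ Bloch's conjecture predicts that the last one follows from the others. This is known for surfaces not of general type~\cite{BKL}, and a general proof is announced in~\cite{OAI}. Granting it, Gille's criterion holds word for word for all surfaces with $p_g=0$ in characteristic~$0$. Our proofs do not use Bloch's conjecture. In positive characteristic, unirational K3 surfaces show that the condition on $\HM^2(S,\cO_S)$ cannot be dropped.

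We deduce Theorem~A from a quantitative result. Let $e(S)$ be the least $n\geq1$ such that $n\cdot\id_S$ factors through a $0$-dimensional motive. For a $G_k$-module $M$, or an object of the derived category $\mathrm D(G_k)$ of discrete $G_k$-modules, let $e(M)$ be the least $n\geq 1$ such that $n\cdot\id_M$ factors through a permutation module. Finally, let $\Tor(S)$ be the torsion order of $S$, see~\ref{TorPara}. In the presence of a $0$-cycle of degree~$1$ this is the least positive integer which kills $\Az(S_F)$ for all $F\supseteq k$.

\medbreak
\noindent{\bf Theorem B.}
{\it Let $S$ be a surface with a $0$-cycle of degree~$1$ and $\Az(S_{\overline{k(S)}})=0$.
\begin{itemize}
\item[(a)] If $\HM^2(S,\cO_S)=0$ and $\Pic S_s$ is torsion free, then
$$e(S)\,=\,\Tor(S)\,=\,e(\Pic S_s).$$
\item[(b)] If $k$ has characteristic~$0$, then without further assumption
$$e(S)\,=\,\Tor(S)\,=\,e(\cC(S)),$$
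where $\cC(S)=\big(\tau_{[1,2]}\RG_{\et}(S_s,\Gm)\big)[1]$. This complex has cohomology $\Pic S_s$ in degree~$0$ and $\Br S_s$ in degree~$1$.
\end{itemize}}
\medbreak

Over an algebraically closed field, Kahn~\cite{Ka} showed that $\Tor(S)$ is the exponent of the torsion of the N\'eron--Severi group, up to a power of the characteristic; see also~\cite{ACP} for the torsion free case over $\mathbb C$ and~\cite{SY} for the motive. Part~(b) unifies the theorems of Kahn and Gille in characteristic~$0$. Over non-closed fields of characteristic~$0$, Colliot-Th\'el\`ene~\cite[Th\'eor\`eme A.1]{Ka} bounded $\Tor(S)$ from above when $S(k)\neq\emptyset$ and $\Pic S_s$ modulo torsion is a permutation module. This gives (iii)$\Rightarrow$(ii) in that case. Our upper bound follows the method of~\cite{Bl,CTR}, see~\cite{GS} for $p$-torsion, which controls torsion in $\CH^2$ by cohomology of degree~$3$. To reach imperfect fields we compute this cohomology with absolute differential forms.

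For the surfaces considered by Gille we obtain a birational description. It also answers his question~\cite[Introduction]{Gi} whether a geometrically rational surface with $0$-dimensional motive can fail to have a rational point.

\medbreak
\noindent{\bf Theorem C.}
{\it
\begin{itemize}
\item[(a)] The motive of a geometrically rational surface $S$ over a field $k$ is $0$-dimensional if and only if the degrees of the finite extensions of $k$ over which $S$ is rational have greatest common divisor~$1$.
\item[(b)] Every smooth projective model over $\Q$ of
$$y^2+3z^2\,=\,2(x^6-4)$$
has a $0$-dimensional motive and no rational point. For each $n$ there is a geometrically rational surface over $\Q$ with $0$-dimensional motive and without closed points of odd degree less than~$n$.
\end{itemize}}
\medbreak

The equivalence of (i) and (ii) has a version in every dimension. We say that $\CH_i$ is \emph{constant} on a $k$-scheme $X$ if for all fields $F\supseteq k$ the group $\CH_i(X_F)$ is generated by irreducible components of schemes $W_F$, where $W\subseteq X$ is a closed subvariety of dimension~$i$.

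\medbreak
\noindent{\bf Theorem D.}
{\it Let $X$ be smooth and projective of pure dimension $d$ over an arbitrary field. The integral motive of $X$ is $0$-dimensional if and only if $\CH_i$ is constant on $X$ for all $i<d/2$.}
\medbreak

Totaro~\cite[Thm.~4.1]{To2} has a criterion of this kind for sums of Tate motives, which involves all Chow groups. Like his, our proof iterates the argument of Bloch and Srinivas~\cite{BS}. The use of duality to halve the range is familiar with rational coefficients, see~\cite[Sect.~2]{Vi}. We need no resolution of singularities and do not invert the characteristic.

We do not decide whether a geometrically rational surface with $0$-dimensional motive \emph{and} a rational point is stably rational. This holds for quartic del Pezzo surfaces in characteristic~$0$ by~\cite{TZ}. That proof rests on the rationality of universal torsors, which fails in general~\cite{STZ}.

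\section{Preliminaries and notations}

\begin{para}\label{NotPara}
{\it Conventions.}
The field $k$ is arbitrary, $p$ is its characteristic exponent, and $\bar k\supseteq k_s$ is an algebraic closure. For a $k$-scheme $X$ we write $X_F$, $X_s$ and $\bar X$ for the base changes to $F$, $k_s$ and $\bar k$. Given $F\supseteq k$ we choose $F_s\supseteq k_s$, so that $G_F$ acts on every $G_k$-module. Varieties are integral. The \emph{index} of a variety is the greatest common divisor of the degrees of its closed points. For a smooth variety it suffices to use points with separable residue field~\cite[Thm.~9.2]{GLL}.
\end{para}

\begin{para}\label{IdealPara}
{\it Morphisms which factor through $0$-dimensional motives.}
Our motives are covariant, as in~\cite{Gi}. Let $X$ be smooth and projective of pure dimension~$d$, so that $\Mend(X)=\CH_d(X\times X)$. Let $E/k$ be a finite separable extension. A morphism $X\to(\Spec E)(i)$ is a class $a\in\CH_{d-i}(X_E)$, and a morphism $(\Spec E)(i)\to X$ is a class $b\in\CH_i(X_E)$. Their composition is the push-forward
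$$\tr_{E/k}(a\times b)\,\in\,\CH_d(X\times X).$$
Hence the sums of such classes form the two-sided ideal $I(X)\subseteq\Mend(X)$ of morphisms which factor through a $0$-dimensional motive. Let $e(X)$ be the order of $\id_X$ in the additive group $\Mend(X)/I(X)$. The motive of $X$ is $0$-dimensional if and only if $e(X)=1$.
\end{para}

\begin{para}\label{TorPara}
{\it The torsion order.}
Let $X$ be moreover geometrically connected, and let $\eta\in\CH_0(X_{k(X)})$ be the class of the generic point. The \emph{torsion order} $\Tor(X)$ is the order of $\eta$ modulo the image of $\CH_0(X)$. We use the following facts, see~\cite[Sect.~1]{Ka}. The torsion order is a birational invariant. If it is finite, it is a multiple of the index and of $\Tor(X_F)$, and it kills $\Az(X_F)$, for every $F\supseteq k$.

It follows that $\Tor(X)=1$ if and only if $X$ is universally $\CH_0$-trivial, and that $\Tor(X)$ is the order of $\eta-z$ if $z\in\CH_0(X)$ has degree~$1$. Push-forward shows that $\Tor(X)$ divides $[F:k]\cdot\Tor(X_F)$ for $F/k$ finite. Further, $\Tor(X)$ is finite if and only if $\Az(X_{\overline{k(X)}})=0$, because this group is divisible and base change on Chow groups has torsion kernel.

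A correspondence $\tr_{E/k}(a\times b)$ as in~\ref{IdealPara} kills $\eta$ if $i>0$, and maps it to a multiple of $\tr_{E/k}(b)$ if $i=0$. Therefore
\begin{equation}\label{TorDivEq}
\Tor(X)\ \text{ divides }\ e(X).
\end{equation}
\end{para}

\begin{para}\label{PicPara}
{\it The Picard group.}
By~\cite[Lem.~2.2]{To1} and Serre duality, a surface $S$ satisfies $\HM^2(S,\cO_S)=0$ if $\Tor(S)=1$. In characteristic~$0$ it is enough that $\Tor(S)$ is finite~\cite{BS}.

\smallbreak
\noindent{\bf Lemma.}
{\it Let $S$ be a surface with $\Tor(S)$ finite and $\HM^2(S,\cO_S)=0$. Then $\HM^1(S,\cO_S)=0$, the group $N=\Pic S_s$ is finitely generated, and $\Pic S_{F_s}=N$ for all $F\supseteq k$. If $S$ has index~$1$ then $\Pic S_F=N^{G_F}$.}

\begin{proof}
The Picard scheme is smooth since $\HM^2(S,\cO_S)=0$. Over $\overline{k(S)}$ the group $\Az$ vanishes and maps onto the points of the Albanese variety, so the latter is trivial. Thus the Picard scheme is \'etale, which gives the first assertions. If the index is $1$ then $\Br F\to\Br S_F$ is injective, and the Hochschild--Serre spectral sequence gives the last one.
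\end{proof}
\end{para}

\begin{para}\label{LowerPara}
{\it From motives to Galois modules.}
For $M\in\mathrm D(G_k)$, the integers $n$ such that $n\cdot\id_M$ factors through a permutation module form an ideal of $\Z$.

\smallbreak
\noindent{\bf Lemma.}
{\it Let $S$ be a surface with $e(S)$ finite. Then $e(\Pic S_s)$ divides $e(S)$. In characteristic~$0$ also $e(\cC(S))$ divides $e(S)$.}

\begin{proof}
Every $0$-dimensional motive is a summand of the motive of a disjoint union $Y$ of projective spaces over finite separable extensions of~$k$. The module $\Pic Y_s$ is a permutation module, and in characteristic $0$ it equals $\cC(Y)$, as $\Br Y_s=0$. So it suffices to know that $X\mapsto\Pic X_s$ and $X\mapsto\cC(X)$ are additive contravariant functors for Chow correspondences. For the first this is clear.

For the second, let $J$ be an injective resolution of $\Gm$ in the category of \'etale sheaves with transfers. Then $X\mapsto J(X_s)$ is an additive functor from smooth $k$-schemes and finite correspondences to complexes of discrete $G_k$-modules, and it computes $\RG_{\et}(X_s,\Gm)$, see~\cite[Lect.~6]{MVW}. This cohomology satisfies Mayer--Vietoris, and it is homotopy invariant in characteristic~$0$. We obtain a contravariant functor $\mathrm{DM}^{\mathrm{eff}}_{\mathrm{gm}}(k)\to\mathrm D(G_k)$. Now compose with the functor $\Chow(k)\to\mathrm{DM}^{\mathrm{eff}}_{\mathrm{gm}}(k)$ of~\cite[Prop.~2.1.4]{Vo1} and truncate.
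\end{proof}
\end{para}

\begin{para}\label{MotPara}
{\it Motivic cohomology of weight two.}
Let $X$ be smooth over a field $F\supseteq k$ and let $m$ be a prime power. We have $\HM^1(F,\Z(1))=F^\times$, $\HM^2(X,\Z(1))=\Pic X$ and $\HM^3(F,\Z/m(2))=0$. Since $\HM^4(X,\Z(2))=\CH^2(X)$, there is an exact sequence
\begin{equation}\label{BockEq}
\HM^3(X,\Z(2))\too\HM^3(X,\Z/m(2))\too\CH^2(X)[m]\too0 .
\end{equation}
In the \'etale topology $\Z/m(j)=\mu_m^{\otimes j}$ if $m$ is prime to $p$. If $m=p^r$ then $\Z/m(j)=\nu_r(j)[-j]$ in both the Zariski and the \'etale topology, where $\nu_r(j)=W_r\Omega^j_{\log}$, see~\cite[Sect.~8]{GL}. The map
\begin{equation}\label{InjEq}
\HM^3(X,\Z/m(2))\too\HM^3_{\et}(X,\Z/m(2))
\end{equation}
is injective. For $m$ prime to $p$ this is the weight two case of~\cite[Thm.~6.17]{Vo2}, which rests on the Merkurjev--Suslin theorem. For $m=p^r$ it is the injection of Zariski $\HM^1$ into \'etale $\HM^1$ for the sheaf $\nu_r(2)$.

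The field $F$ need not be perfect here, because $X$ is a filtered limit of smooth schemes over the prime field. Differential forms are then taken over the prime field. The change of topology respects products, pull-backs, and transfers along finite separable field extensions.
\end{para}

\section{Zero dimensional motives in arbitrary dimension}

\begin{para}\label{ProdPara}
{\it Product cycles.}
In this section $X$ is smooth and projective of pure dimension $d$ over~$k$. A \emph{product cycle} is an integral combination of $d$-dimensional subvarieties $V\subseteq X\times X$, each contained in some $Z\times W$, where $Z,W\subseteq X$ are closed subvarieties with $\dim Z+\dim W=d$. Such a $V$ is a component of $Z\times W$, and so it dominates both factors. The elements of $I(X)$ are classes of product cycles.

\smallbreak
\noindent{\bf Lemma.}
{\it For $V\subseteq Z\times W$ as above and $F\supseteq k$, the endomorphism $V_*$ of $\CH_i(X_F)$ factors through $\CH_i(W_F)$. It is zero unless $i=\dim W$.}

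\begin{proof}
Since $X$ is smooth, the refined product~\cite[Sect.~8.1]{Fu} of $[V_F]$ with the pull-back of $z\in\CH_i(X_F)$ is defined in $\CH_i(V_F)$. This gives the factorization, and the vanishing for $i>\dim W$. If $i<\dim W$ then $i+\dim Z<d$. We may replace $F$ by the infinite field $F(t)$. By Chow's moving lemma~\cite{Ro} the class $z$ then has a representative disjoint from $Z_F$, and so $V_*(z)=0$.
\end{proof}
\end{para}

\begin{para}\label{InsepPara}
{\bf Proposition.}
{\it If $\id_X$ is the class of a product cycle, then $\id_X\in I(X)$.}

\begin{proof}
By the lemma, the identity of $\CH_i(X)$ factors through a finite sum of groups $\CH_i(W)=\Z$. So $\CH_i(X)$ is free of finite rank. The hypothesis is inherited by $X\times X$ and by $\bar X\times\bar X$. Hence the rings $R=\Mend(X)$ and $\bar R=\Mend(\bar X)$ are free of finite rank over $\Z$. The kernel of $R\to\bar R$ is torsion, and therefore $R\subseteq\bar R$.

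Let $V$ be a subvariety occurring in the product cycle, and let $E$ be the separable algebraic closure of $k$ in $k(V)$. The generic point of $V$ lifts to $X_E\times_EX_E$. The closure $V'$ of the lift is geometrically irreducible over $E$ and maps birationally onto~$V$. Its two projections $Z',W'\subseteq X_E$ are geometrically irreducible, and their dimensions add up to $d$. Thus $[Z']\times[W']=q[V']$ for some $q\geq 1$, and
$$q\,[V]\,=\,\tr_{E/k}([Z']\times[W'])\,\in\,I(X).$$
For a geometrically irreducible $E$-variety let $\mu$ denote the multiplicity of its base change to $\bar k$. This is a power of $p$. We have $\mu(Z')\mu(W')=q\,\mu(V')$, so $q$ is a power of $p$. If $\mu(V')=1$ then $V'$, and with it $Z'$ and $W'$, are geometrically integral. In this case $q=1$ and $[V]\in I(X)$. If $\mu(V')>1$ then $[V]\in p\bar R$.

This finishes the proof if $p=1$. If $p>1$ we have found $r\geq0$ with $p^rR\subseteq I(X)$, and $\beta\in R\cap p\bar R$ with $\id_X\equiv\beta$ modulo $I(X)$. Let $p^c$ kill the $p$-primary torsion of the finitely generated group $\bar R/R$. Then
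$$\beta^{\,r+c}\,\in\,R\cap p^{r+c}\bar R\,\subseteq\,p^rR\,\subseteq\,I(X).$$
Since $\id_X\equiv\beta^{\,r+c}$ modulo $I(X)$, the proposition follows.
\end{proof}
\end{para}

\begin{para}
{\it Proof of Theorem D.}
If $\id_X\in I(X)$ then all $\CH_i$ are constant by the lemma in~\ref{ProdPara}. For the converse we first show:
\begin{itemize}
\item[$(*)$] If $\CH_i$ is constant for all $i<m$, then $\id_X=\pi+\gamma$, where $\pi$ is a product cycle and $\gamma$ is supported on $Y\times X$ for a closed $Y\subseteq X$ with $\dim Y\leq d-m$.
\end{itemize}
This is trivial for $m=0$. Suppose that we have such a decomposition and that $\CH_m$ is constant. Let $\xi$ be a point of $Y$ of dimension $d-m$. The restriction of $\gamma$ to $\CH_m(X_{k(\xi)})$ is a combination of components of schemes $W_{k(\xi)}$ with $\dim W=m$. The closures of these components in $X\times X$ are product cycles. We subtract this combination of closures from $\gamma$, for each of the finitely many $\xi$. By the localization sequence the remainder is supported on $Y'\times X$ with $\dim Y'<d-m$. This proves~$(*)$ by induction.

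Apply $(*)$ with $m=\lceil d/2\rceil$ and transpose. We get $\id_X=\pi^t+\gamma^t$, where $\pi^t$ is a product cycle and $\gamma^t$ is supported on $X\times Y$ with $\dim Y\leq d/2$. Let $i\geq d/2$. Then $\gamma^t$ maps $\CH_i(X_F)$ into the image of $\CH_i(Y_F)$, which is generated by the $i$-dimensional components of $Y_F$. Together with the lemma in~\ref{ProdPara} for $\pi^t$, this shows that $\CH_i$ is constant. So $(*)$ applies with $m=d+1$, and $\id_X$ is the class of a product cycle. We conclude by Proposition~\ref{InsepPara}.\qed
\end{para}

\section{Surfaces with finite torsion order}

\begin{para}\label{DiagPara}
{\bf Proposition.}
{\it Let $S$ be a surface of index~$1$ with $\Tor(S)$ finite and $\HM^2(S,\cO_S)=0$. Then $e(S)=\Tor(S)$, and the rank of $\Pic S_s$ is the second Betti number $b_2$ of $S$.}

\begin{proof}
Let $n=\Tor(S)$, and let $z\in\CH_0(S)$ have degree~$1$. As $n(\eta-z)=0$, the class $n\cdot\id_S-n\,[S]\times z$ comes from some $\gamma\in\CH_2(Y\times S)$, where $Y\subset S$ is a reduced curve. Let $\xi$ be a generic point of $Y$, and let $E$ be the separable algebraic closure of $k$ in $k(\xi)$. The image of $G_{k(\xi)}$ in $G_k$ is $G_E$. By the lemma in~\ref{PicPara}, the restriction of $\gamma$ to $\Pic S_{k(\xi)}$ therefore comes from a class $b\in\Pic S_E$.

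Let $Z\subset S_E$ be the closure of the canonical lift of $\xi$. Then $\tr_{E/k}([Z]\times b)$ is supported on $\overline{\{\xi\}}\times S$ and agrees with $\gamma$ over $\xi$. After subtracting these classes for all $\xi$, we are left with a $2$-cycle supported over finitely many closed points of the first factor. It has the form $z'\times[S]$ for a $0$-cycle $z'$. Hence $n\cdot\id_S\in I(S)$, and $e(S)=n$ by~\eqref{TorDivEq}.

For a prime $\ell\neq p$, the elements of $I(S)$ map $\HM^2_{\et}(\bar S,\Q_\ell(1))$ into the span of the divisor classes. This gives the second assertion.
\end{proof}
\end{para}

\begin{para}\label{LogPara}
{\it Logarithmic forms over a separably closed field.}
The next lemma deals with torsion at the characteristic. It is a Leray--Hirsch statement in the spirit of the projective bundle formula of Gros~\cite{Gr}. In this subsection all cohomology is \'etale.

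\smallbreak
\noindent{\bf Lemma.}
{\it Let $X$ be a surface over a separably closed field $L$ of characteristic $p>0$. Assume that $\HM^1(X,\cO_X)=\HM^2(X,\cO_X)=0$ and that $N=\Pic X$ is free of rank~$b_2$. Then for all $r\geq1$, pull-back and cup product give isomorphisms
$$\HM^0(L,\nu_r(2))\xrightarrow{\ \simeq\ }\HM^0(X,\nu_r(2))\quad\text{and}\quad
N\otimes L^\times/p^r\xrightarrow{\ \simeq\ }\HM^1(X,\nu_r(2)).$$}

\begin{proof}
Let $\Omega^i$ be the sheaf of $i$-forms over $\mathbb F_p$. Let $B^i\subseteq Z^i$ be the exact and the closed forms, $\iota:Z^i\to\Omega^i$ the inclusion, and $C$ the Cartier operator. Put $\nu^i=\nu_1(i)$. On smooth $\mathbb F_p$-schemes, and by passage to the limit on $X$ and on $\Spec L$, we have exact sequences
\begin{gather}
0\too B^i\too Z^i\xrightarrow{\ C\ }\Omega^i\too0,\label{S1}\\
0\too Z^i\too\Omega^i\xrightarrow{\ d\ }B^{i+1}\too0,\label{S2}\\
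0\too\nu^i\too Z^i\xrightarrow{\iota-C}\Omega^i\too0.\label{S3}
\end{gather}

\emph{Step 1.} We claim that $\HM^j(X,\Omega^i_{X/L})=0$ for $i\neq j$, and that $c_1:N\otimes L\to\HM^1(X,\Omega^1_{X/L})$ is bijective. The Picard scheme is \'etale, so for this claim we may assume that $L$ is algebraically closed. Then $\Omega^i=\Omega^i_{X/L}$.

Frobenius is bijective on $\HM^*(X,\cO_X)=L$. So $B^1$ has no cohomology, and $C:\HM^j(Z^1)\to\HM^j(\Omega^1)$ is bijective. Let $j\leq1$. Since $\HM^0(B^2)\subseteq\HM^0(\Omega^2)=0$, the map $\iota$ is injective on $\HM^j$. Thus $\varphi=\iota C^{-1}$ is an injective $p$-linear endomorphism of the finite dimensional space $\HM^j(\Omega^1)$. Hence $\varphi-1$ is onto and $\HM^j(\Omega^1)=\ker(\varphi-1)\otimes_{\mathbb F_p}L$. By~\eqref{S3} this says
$$\HM^j(\Omega^1)\,=\,\HM^j(\nu^1)\otimes_{\mathbb F_p}L\qquad(j=0,1).$$
As $\nu^1=\Gm/p$, we have $\HM^0(\nu^1)=N[p]=0$ and $N/p\subseteq\HM^1(\nu^1)$. So $\HM^0(\Omega^1)=0$ and $c_1$ is injective on $N\otimes L$. By Serre duality all Hodge numbers $h^{i,j}$ with $i\neq j$ vanish. The alternating sum of the Hodge numbers is the Euler characteristic $2+b_2$. Therefore $h^{1,1}=b_2$, which proves the claim.

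\emph{Step 2.} We return to the given field $L$. By Step~1 and Serre duality there are $D,D'\in N$ such that $c_1(D)c_1(D')$ spans $\HM^2(X,\Omega^2_{X/L})$. Set $N_0=\Z$, $N_1=N$, $N_2=\Z$, and $N_a=0$ otherwise. Map $N_a$ to $\HM^a(X,\nu_r(a))$ using $1$, $c_1$ and $c_1(D)c_1(D')$, respectively. For $\cF\in\{\Omega,Z,B,\nu\}$, multiplication with these classes defines maps
$$u_a:\ \cF^{i-a}(L)\otimes N_a\too\HM^a(X,\cF^i),$$
where forms of negative degree are zero. Call $\cF^i$ \emph{good} if all $u_a$ are bijective.

The sheaf $\Omega^i$ has an increasing filtration with quotients $\Omega^{i-a}(L)\otimes_L\Omega^a_{X/L}$, $a=0,1,2$. By Step~1 the $a$-th quotient has cohomology only in degree $a$, where it is $\Omega^{i-a}(L)\otimes N_a$. Multiplication with the classes above lifts this group to the cohomology of the $a$-th term of the filtration. So all connecting maps vanish, and $\Omega^i$ is good.

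Multiplication on the right by logarithmic forms commutes with $d$, $\iota$ and $C$. Moreover, \eqref{S1}--\eqref{S3} are exact on sections over the separably closed field $L$, and the $N_a$ are free. So for each of these sequences the $u_a$ form a morphism from a long exact sequence with zero connecting maps to the long exact cohomology sequence. By the five lemma, if two terms are good then so is the third. Starting from $B^0=0$, the sequences \eqref{S1} and \eqref{S2} show inductively that all $Z^i$ and $B^i$ are good. By~\eqref{S3} so is $\nu^i$.

Finally, the same argument applied to $0\to\nu_{r-1}(i)\to\nu_r(i)\to\nu_1(i)\to0$ shows by induction on $r$ that $\HM^0(L,\nu_r(2-a))\otimes N_a\to\HM^a(X,\nu_r(2))$ is bijective for all $a$. The lemma consists of the cases $a=0,1$.
\end{proof}
\end{para}

\begin{para}\label{H3Para}
{\it \'Etale cohomology in degree three.}
Let $S$ be as in Theorem~B and put $N=\Pic S_s$. Set $M=N$ in case~(a) and $M=\cC(S)$ in case~(b). In both cases $\HM^2(S,\cO_S)=0$, so the lemma in~\ref{PicPara} and Proposition~\ref{DiagPara} apply.

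Fix a field $F\supseteq k$ and a prime power $m$, and let $L=F_s$. Let $U$ be the complex $L^\times\xrightarrow{m}L^\times$ in degrees $0$ and $1$. Thus $U\simeq\mu_m$ if $m$ is prime to $p$, and $U\simeq(L^\times/m)[-1]$ otherwise. By Hilbert's Theorem~90 we have $\HM^1(E,U)=E^\times/m$ for every finite subextension $E$ of $L/F$. Let $Q\in\mathrm D(G_F)$ be the cone of
$$\RG_{\et}(L,\Z/m(2))\too\RG_{\et}(S_L,\Z/m(2)).$$

\smallbreak
\noindent{\bf Lemma.}
{\it There is an isomorphism $M\Lt U[-2]\simeq\tau_{\leq3}Q$ in $\mathrm D(G_F)$, given on $N\Lt U[-2]$ by the product with first Chern classes.}

\begin{proof}
Consider case (a). If $m$ is a power of $p$ this is the lemma in~\ref{LogPara}. Let $m$ be prime to $p$. Then $\HM^1_{\et}(S_L,\mu_m)=N[m]=0$, and $\HM^3_{\et}(S_L,\mu_m)=0$ by Poincar\'e duality. So $\HM^2_{\et}(S_L,\mu_m)$ has order $m^{b_2}$ and equals its subgroup $N/m$. Twisting by $\mu_m$ gives the claim.

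In case (b) we use the Kummer sequence, in the form $\Gm\Lt\mu_m\simeq\mu_m^{\otimes2}[1]$, and the invariance of cohomology with finite coefficients under the extension $L/\bar k$. They give
$$Q\,\simeq\,\big(\tau_{\geq1}\RG_{\et}(\bar S,\Gm)\big)\Lt\mu_m[-1],$$
compatibly with first Chern classes. The groups $\HM^i_{\et}(\bar S,\Gm)$ are torsion for $i\geq2$. Hence $\HM^3_{\et}(\bar S,\Gm)=\HM^3_{\et}(\bar S,\Q/\Z(1))$. This group is dual to the Tate module of $N$, and so it vanishes. The cone of $M\Lt\mu_m[-2]\to Q$ is therefore $(\tau_{\geq4}\RG_{\et}(\bar S,\Gm))\Lt\mu_m[-1]$, which lives in degrees $\geq4$. As $M\Lt\mu_m[-2]$ lives in degrees $\leq3$, the lemma follows.
\end{proof}

Since $\HM^3(F,Q)=\HM^3(F,\tau_{\leq3}Q)$, we obtain an exact sequence
\begin{equation}\label{H3Eq}
\HM^3_{\et}(F,\Z/m(2))\too\HM^3_{\et}(S_F,\Z/m(2))\xrightarrow{\ \theta\ }\HM^1(F,M\Lt U).
\end{equation}
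We get the same over each finite subextension $E$ of $L/F$, and $\theta$ commutes with corestriction. A class $D\in\Pic S_E=N^{G_E}$ defines a morphism $\Z\to N\to M$ in $\mathrm D(G_E)$. By the lemma, the induced map $E^\times/m\to\HM^1(E,M\Lt U)$ sends $u$ to $\theta(D\cdot u)$, up to a sign which we absorb into $\theta$.
\end{para}

\begin{para}
{\it Proof of Theorem B.}
By Proposition~\ref{DiagPara} and the lemma in~\ref{LowerPara}, the integer $n=e(M)$ divides $e(S)=\Tor(S)$. It remains to show that $n$ kills the torsion group $\Az(S_F)$ for all $F\supseteq k$. By~\eqref{BockEq} it is enough to prove that for every prime power $m$ and every $x\in\HM^3(S_F,\Z/m(2))$ the class $nx$ lifts to $\HM^3(S_F,\Z(2))$. We write $x_{\et}$ for the image of $x$ in \'etale cohomology.

Factor $n\cdot\id_M$ as $M\to P\xrightarrow{g}M$ with $P$ a permutation module. The morphism $g$ factors through $\tau_{\leq0}M=N$. As a $G_F$-module, $P=\bigoplus_j\Z[G_F/G_{E_j}]$ for finite separable extensions $E_j/F$, and $g$ is given by classes $D_j\in N^{G_{E_j}}=\Pic S_{E_j}$. By Shapiro's lemma $\HM^1(F,P\otimes U)=\bigoplus_jE_j^\times/m$. The element $n\,\theta(x_{\et})$ lies in the image of this group under $g$. So by~\ref{H3Para} there are $u_j\in E_j^\times$ such that the reduction $y$ modulo $m$ of
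$$\sum_j\tr_{E_j/F}(D_j\cdot u_j)\,\in\,\HM^3(S_F,\Z(2))$$
satisfies $\theta(y_{\et})=n\,\theta(x_{\et})$. By~\eqref{H3Eq}, the class $(nx-y)_{\et}$ is the pull-back of some $c\in\HM^3_{\et}(F,\Z/m(2))$.

Let $s\in S_F$ be a closed point with separable residue field. The restriction of $nx-y$ to $s$ lies in $\HM^3(F(s),\Z/m(2))=0$. Hence $c$ vanishes over $F(s)$, and so it is killed by $[F(s):F]$. By~\ref{NotPara} these degrees have greatest common divisor~$1$. Thus $c=0$, and $nx=y$ because \eqref{InjEq} is injective.\qed
\end{para}

\begin{para}
{\it Proof of Theorem A.}
By~\eqref{TorDivEq}, (i) implies (ii). Assume (ii), that is, $\Tor(S)=1$. By~\ref{TorPara} and~\ref{PicPara} the last three conditions of (iii) hold. Proposition~\ref{DiagPara} gives $e(S)=1$, and so $\Pic S_s$ is invertible by the lemma in~\ref{LowerPara}. Thus (ii) implies (iii). Finally, assume (iii). Then $\Pic S_s$ is torsion free and $e(\Pic S_s)=1$. Theorem~B~(a) gives $e(S)=1$, which is~(i).\qed
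\end{para}

\begin{para}
{\bf Corollary.}
{\it Let $S$ and $M$ be as in~\ref{H3Para}, and let $R$ be a commutative ring. The motive of $S$ with coefficients in $R$ is $0$-dimensional if and only if $e(M)$ is a unit in $R$.}

\begin{proof}
By~\ref{IdealPara} the first condition means $(\Mend(S)/I(S))\otimes R=0$. The group $\Mend(S)/I(S)$ is killed by $e=e(S)=e(M)$ and has an element of order $e$. So it has $\Z/e$ as a direct summand, and the condition is equivalent to $R/eR=0$.
\end{proof}
\end{para}

\section{Geometrically rational surfaces and rational points}

\begin{para}\label{LatticePara}
{\it Unimodular permutation lattices.}
For a geometrically rational surface $S$ the torsion order is finite and $\HM^2(S,\cO_S)=0$. The group $\Pic S_s=\Pic\bar S$ is a unimodular lattice of rank $10-K_S^2$. The following lemma will bound this rank.

\smallbreak
\noindent{\bf Lemma.}
{\it Let $\ell$ be a prime and $G$ a finite $\ell$-group acting by isometries on a unimodular lattice $N$. Assume that $N_\ell=N\otimes\Z_\ell$ is a direct summand of a permutation $\Z_\ell G$-module, and let $r$ be the rank of $N^G$. Then there are powers $q_1,\dots,q_r$ of $\ell$ whose sum is the rank of $N$ and whose product is the $\ell$-part of the discriminant of $N^G$.}

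\begin{proof}
Each module $\Z_\ell[G/H]$ is a quotient of the local ring $\Z_\ell G$, and so it is indecomposable. By the Krull--Schmidt theorem $N_\ell\simeq\bigoplus_{i=1}^r\Z_\ell[G/H_i]$. Put $q_i=[G:H_i]$.

The form gives a map $N_\ell\to\Hom(N_\ell^G,\Z_\ell)$. It is onto, because $N$ is unimodular and $N/N^G$ is torsion free. It factors through the coinvariants $(N_\ell)_G$, which are free of rank $r$, and hence it identifies them with $\Hom(N_\ell^G,\Z_\ell)$. The discriminant group of $N_\ell^G$ is therefore the cokernel of the natural map $N_\ell^G\to(N_\ell)_G$. This cokernel is $\bigoplus_i\Z/q_i$.
\end{proof}
\end{para}

\begin{para}\label{LocalPara}
{\it Rationality over extensions of degree prime to $\ell$.}
We recall two facts about a minimal geometrically rational surface $S$ over an arbitrary field. First, either $S$ is a del Pezzo surface with $\Pic S$ of rank~$1$, or it is a conic bundle over a smooth curve of genus $0$ with $\Pic S$ of rank~$2$, see~\cite[Thm.~1]{Is}.

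Second, $S$ is rational if $K_S^2\geq5$ and $S(k)\neq\emptyset$. For del Pezzo surfaces see~\cite[Thm.~2.1]{VA}. A minimal conic bundle with $K_S^2\geq5$ has $K_S^2=8$ by~\cite[Thms.~3 and~4]{Is}, so all its fibres are smooth. If it has a rational point, then the base is $\P^1_k$ and the class of the bundle in $\Br\P^1_k=\Br k$ is zero.

\smallbreak
\noindent{\bf Theorem.}
{\it Let $S$ be a geometrically rational surface over $k$ and $\ell$ a prime, possibly equal to $p$. Then $\Tor(S)$ is prime to $\ell$ if and only if $S$ is rational over a finite extension of $k$ of degree prime to $\ell$. This extension can be chosen separable.}

\begin{proof}
If $S_E$ is rational then $\Tor(S)$ divides $[E:k]$ by~\ref{TorPara}. Conversely, let $\Tor(S)$ be prime to $\ell$. It suffices to show that $S$ is rational over the fixed field of an $\ell$-Sylow subgroup of $G_k$, since a birational map descends to a finite subextension. By~\ref{TorPara} we may thus assume that $G_k$ is a pro-$\ell$ group, and then that $S$ is minimal.

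The index of $S$ is prime to $\ell$. By~\ref{NotPara} there is a separable closed point of degree prime to $\ell$, and this is a rational point. Let $N=\Pic S_s$. By Theorem~B~(a) the integer $e(N)$ is prime to $\ell$. So $N\otimes\Z_\ell$ is a summand of $P\otimes\Z_\ell$ for a permutation module $P$. We apply the lemma in~\ref{LatticePara} to a finite quotient $G$ of $G_k$ through which the actions on $N$ and $P$ factor. Note that $N^G=\Pic S$.

Suppose that $S$ is a del Pezzo surface of Picard rank~$1$. The discriminant of $N^G$ divides $K_S^2>0$. Hence $q_1=10-K_S^2$ divides $K_S^2$, which forces $K_S^2\geq5$.

Suppose that $S$ is a conic bundle of Picard rank~$2$. The class $f$ of a geometric fibre lies in $N^G$, and $f^2=0$, $K_S\cdot f=-2$. So $K_S$ and $f$ span a sublattice of $N^G$ of discriminant $-4$. Hence $q_1q_2$ divides $4$, and $10-K_S^2=q_1+q_2\leq5$.

In both cases $K_S^2\geq5$, and so $S$ is rational.
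\end{proof}

By Theorem~A the motive of $S$ is $0$-dimensional if and only if no prime divides $\Tor(S)$. So we have proved Theorem~C~(a). In particular, if $G_k$ is a pro-$\ell$ group, a geometrically rational surface has a $0$-dimensional motive if and only if it is rational.
\end{para}

\begin{para}
{\it Surfaces without rational points.}
Conic bundles of index $1$ without rational point go back to Colliot-Th\'el\`ene and Coray~\cite{CTC}. We combine a local obstruction of this kind with dihedral Galois actions, which for $q=3$ are those used in~\cite{BCSS}. The next statement implies Theorem~C~(b); the surface displayed there is the case $q=3$, $a=2$.

\smallbreak
\noindent{\bf Theorem.}
{\it Let $q\equiv3\pmod4$ be a prime, and let $a$ be a prime which is inert in $K=\Q(\sqrt{-q})$. Let $S$ be a smooth projective model over $\Q$ of
\begin{equation}\label{ExEq}
y^2+qz^2\,=\,a\,(x^{2q}-a^2).
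\end{equation}
Then $S$ is geometrically rational, its motive is $0$-dimensional, and it has no point over a number field of odd degree less than~$q$.}

\begin{proof}
Over $K$ the left hand side is a product of two independent linear forms, so $S_K$ is rational. Let $E=\Q(\beta)$ with $\beta^q=a$, a field of degree $q$. Since $K$ is the quadratic subfield of the $q$-th cyclotomic field, we have
$$u^q-v^q\,=\,(u-v)\,g(u,v)\,\bar g(u,v),$$
where $g\in K[u,v]$ and $\bar g$ is its conjugate. Put $u=x^2$ and $v=\beta^2$. The substitution
$$y+z\sqrt{-q}\,=\,g(x^2,\beta^2)\,(y'+z'\sqrt{-q})$$
is an invertible linear change of the variables $y,z$ over $E(x)$. It turns~\eqref{ExEq} into $y'^2+qz'^2=a(x^2-\beta^2)$. This is a smooth quadric with the point $x=\beta$, $y'=z'=0$. Hence $S_E$ is rational. As $2$ and $q$ are coprime, the motive of $S$ is $0$-dimensional by Theorem~C~(a).

A number field of odd degree less than $q$ has a completion $F$ of odd degree less than $q$ over $\Q_a$. Let $w$ be the normalized valuation of $F$. Then $\varepsilon=w(a)$ is odd and $0<\varepsilon<q$. The residue degree is also odd, so $F(\sqrt{-q})/F$ is unramified of degree~$2$. Thus the nonzero values of $y^2+qz^2$ on $F$ have even valuation.

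For $x\in F$ we have $q\,w(x)\neq\varepsilon$. The right hand side of~\eqref{ExEq} is therefore nonzero, of odd valuation $\varepsilon+2\min(q\,w(x),\varepsilon)$. So~\eqref{ExEq} has no solution in $F$. If $S(F)$ were not empty, it would be Zariski dense by the implicit function theorem and would give such a solution. Hence $S(F)=\emptyset$.
\end{proof}
\end{para}

\end{document}
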